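\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Geodesic webs, cut loci and conjugate loci\\ on Liouville spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two conjectures of Sinclair and Tanaka on real-analytic Liouville metrics on the sphere whose Gaussian curvature has exactly six critical points. The cut locus of every non-umbilic point is an arc of a coordinate line, whatever the sign of the curvature. If the curvature is positive, then the conjugate locus of such a point has exactly four cusps, and it suffices to check the hypothesis along one closed geodesic. The proofs use the geodesic webs formed by the zero directions of the quadratic integrals.
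\bigskip

\noindent MSC: 53C22, 53A60, 37J35.

\bigskip

\noindent {\bf Keywords}: geodesic web, Liouville metric, cut locus, conjugate locus.
\end{abstract}

\section{Introduction}

The study of geodesics issuing from one point of a surface goes back to Jacobi \cite{J}. Two sets describe how they come together again. The {\it conjugate locus} consists of the first conjugate points, and the {\it cut locus} consists of the points where the geodesics cease to be minimizing. By the work of Poincar\'e \cite{P} and Myers \cite{M}, the cut locus on an analytic sphere is a finite tree. On a convex surface, the conjugate locus of a generic point has at least four cusps (see \cite{W-19}). Upper bounds need special hypotheses: Gluck and Singer \cite{GS} found smooth convex surfaces with cut loci that cannot be triangulated.

The claim that the conjugate locus of a non-umbilic point of an ellipsoid has exactly four cusps is known as the {\it last geometric statement of Jacobi}. Itoh and Kiyohara \cite{IK-04} proved it in 2004, and showed that the cut locus is an arc of a curvature line. They later extended these results to a class of Liouville surfaces \cite{IK-11} and to higher dimensions \cite{IK-21}. In these extensions the metric is built from an auxiliary function, and the hypotheses are inequalities for its derivatives. For billiard analogues see \cite{BT,BST,U}.

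For surfaces of revolution, there are hypotheses stated directly in terms of the Gaussian curvature $K$. Elerath \cite{E} used monotonicity of $K$ along the meridians to locate cut points on convex open surfaces. Sinclair and Tanaka \cite{ST-07} considered spheres of revolution symmetric about the equator, with $K$ monotone from the pole to the equator. They proved that every cut locus then lies on a meridian or on a parallel. See also \cite{BCST}.

Without rotational symmetry, a hypothesis on the curvature was proposed by Sinclair and Tanaka \cite{ST-06} on the basis of numerical experiments. Consider a real-analytic Liouville surface diffeomorphic to the sphere. Suppose that $K$ has exactly six critical points, namely two maxima, two minima and two saddles, as on a triaxial ellipsoid. They conjectured the following.
\begin{enumerate}
\item If $K>0$, then Jacobi's statement holds: the conjugate locus has exactly four cusps and the cut locus is a single segment.
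\item If $K$ is allowed to change sign, then the cut locus is still a subarc of a coordinate line.
\end{enumerate}
Their experiments also suggested that the condition is not necessary. To our knowledge, both conjectures have remained open.

In this paper we prove them. We borrow the language of webs from Agafonov \cite{A-24}, who describes a St\"ackel metric by the geodesic webs of zero directions of its quadratic integrals (for surfaces see \cite{A-21}). Such a web is symmetric under the reflections in the coordinate directions and, together with the coordinate foliations, carries abelian relations. In \cite{A-24} these properties serve to recognize the metric locally. On a Liouville surface they express the classical separation of variables, which we use globally, in two ways. First, the variation of the conjugate point along either foliation of the web is governed by one and the same closed 1-form. The sign of its primitive follows from a maximum principle for $K$. Second, the abelian relation supplies a common time for the two coordinate motions. Shifting one motion against the other reduces the cut locus problem to points on a line of symmetry.

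The surfaces in question, which we call {\it Liouville spheres}, are described in Section \ref{secweb}. Each has an antipodal map and four {\it umbilics}, where the coordinates degenerate. The umbilics lie on a closed geodesic, the {\it core}. The first main result settles the second conjecture. Nothing is assumed about the types of the critical points.

\begin{theorem}\label{cut}
Suppose that the Gaussian curvature of a Liouville sphere has exactly six critical points. Then the cut locus of a non-umbilic point $m$ is an arc, not reduced to a point, of a coordinate line through the antipode of $m$. The cut locus of an umbilic is its antipode.
\end{theorem}

The second main result, together with Theorem \ref{cut}, settles the first conjecture. Its hypothesis is formally weaker than the conjectured one.

\begin{theorem}\label{conj}
Suppose that a Liouville sphere has positive curvature $K$, and that the restriction of $K$ to the core has exactly four critical points. Then
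\begin{enumerate}
\item $K$ has exactly six critical points on the sphere,
\item the conjugate locus of a non-umbilic point $m$, parameterized by the initial direction, has exactly four singular points,
\item these points are semicubical cusps, and they correspond to the four geodesics tangent to the coordinate lines at $m$.
\end{enumerate}
\end{theorem}

On the surfaces covered by \cite{IK-04,IK-11}, the descriptions of the two loci are due to Itoh and Kiyohara. In Section \ref{secex} we give explicit examples and confirm that the condition on critical points is not necessary. Throughout, metrics are real-analytic and geodesics have unit speed unless another parameter is named.

\section{Liouville spheres and geodesic webs}\label{secweb}

A surface is {\it Liouville} if its geodesic flow has an integral that is quadratic in momenta and not proportional to the Hamiltonian. Kolokoltsov \cite{Ko} and Kiyohara \cite{Ki} classified such metrics on the sphere (see also \cite{BMF}). In the analytic case, the metric either is a metric of revolution or has the form given below. The curvature of a metric of revolution has two or infinitely many critical points, so these metrics do not occur in the conjectures.

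\begin{definition}
Let $f(x)$ and $h(y)$ be even real-analytic functions on $\mathbb R$, with periods $2a$ and $2b$, such that
\begin{enumerate}
\item $f(0)=0$, $f''(0)>0$, and $h(y)=-f(iy)$ for small $y$,
\item $f>0$ outside $2a\mathbb Z$ and $h>0$ outside $2b\mathbb Z$.
\end{enumerate}
The Liouville sphere $M$ is the quotient of the torus $\mathbb R^2/(4a\mathbb Z\times 4b\mathbb Z)$ by the involution $(x,y)\mapsto(-x,-y)$, with the metric and the integral
$$
g=\rho\,(dx^2+dy^2),\qquad I=\rho\,(f\,dy^2-h\,dx^2),\qquad \rho=f(x)+h(y).
$$
\end{definition}

The umbilics are the four points where $\rho=0$. At the umbilic $(0,0)$, a chart is given by $w=(x+iy)^2$, and similarly at the others. The forms $g$ and $I$ are analytic on all of $M$. The definition is symmetric in $(x,f,a)$ and $(y,h,b)$.

\medskip
\noindent {\bf Remark.} The smooth classification requires only that $f$ have the same Taylor series at consecutive zeros, and likewise $h$. For analytic functions this gives the periods stated above.
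\medskip

The reflections $x\mapsto -x$, $x\mapsto 2a-x$ and $y\mapsto 2b-y$ induce isometries of $M$. We call the elements of the group they generate {\it symmetries}. Their fixed sets are three closed geodesics: the core $fh=0$, the line $x=a$ and the line $y=b$. These cut $M$ into eight copies of the rectangle
$$
\Pi=[0,a]\times[0,b].
$$
They intersect at six {\it vertices}, the images of $(a,0)$, $(0,b)$ and $(a,b)$ under the symmetries. Each vertex is a critical point of $K$. The antipode of $(x,y)$ is $(2a-x,2b+y)$.

Let $t$ be the arc length on a geodesic, $T$ its unit tangent, and $N$ the vector $T$ rotated by $\pi/2$. Let $\theta$ be the angle from $\partial_x$ to $T$. Put
$$
c=I(T,T)=f\sin^2\theta-h\cos^2\theta,\qquad Y=I(T,N)=\rho\sin\theta\cos\theta .
$$
Both are analytic functions on the unit tangent bundle, and $c$ is constant on geodesics.

For fixed $c$, the equation $I-cg=0$ defines a geodesic 2-web in the domain $f>c$, $h>-c$. The reflections in the coordinate directions interchange its two foliations. Each of them satisfies one of the abelian relations
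\begin{equation}\label{abel}
\frac{dx}{\sqrt{f-c}}\pm\frac{dy}{\sqrt{h+c}}=0 .
\end{equation}
On a leaf, both terms of (\ref{abel}) equal $d\tau=dt/\rho$ up to sign. Denoting $d/d\tau$ by a dot, we have the classical separated equations
\begin{equation}\label{motion}
\dot x^2=f-c,\qquad \dot y^2=h+c,\qquad 2\ddot x=f',\qquad 2\ddot y=h',
\end{equation}
and $Y=\dot x\dot y$. Conversely, any two solutions $x(\tau)$, $y(\tau)$ of (\ref{motion}) with the same $c\ne0$ form a geodesic. For an arbitrary curve with an arbitrary parameter $\tau$,
\begin{equation}\label{action}
\mbox{length}\le \frac12\int(\dot x^2+f)\,d\tau+\frac12\int(\dot y^2+h)\,d\tau ,
\end{equation}
with equality when $\dot x^2+\dot y^2=\rho$.

We regard $K$ as an analytic function on $\mathbb R^2$. It is even with respect to the lines $x\in a\mathbb Z$ and $y\in b\mathbb Z$. Where $\rho\neq0$, we have
\begin{equation}\label{K}
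K=-\frac{f''+h''}{2\rho^2}+\frac{f'^2+h'^2}{2\rho^3},
\end{equation}
\begin{equation}\label{Kx}
\rho^2K_x=-\frac{f'''}{2}+f'\left(\frac{2f''+h''}{\rho}-\frac{3(f'^2+h'^2)}{2\rho^2}\right).
\end{equation}
Differentiate (\ref{Kx}) in $y$ and compare with the analogous formula for $K_y$. This gives $(\rho^2K_x)_y=-2\rho f'K_y$, that is,
\begin{equation}\label{pde}
\rho K_{xy}+2h'K_x+2f'K_y=0 .
\end{equation}

\begin{proposition}\label{form}
Along every geodesic, $Y_{tt}+KY=0$. The form
$$
\Omega_c=(f-c)^2(h+c)K_y\,dy-(f-c)(h+c)^2K_x\,dx
$$
is closed and invariant under the symmetries. On both foliations of the web $I=cg$ it restricts to $N(K)\,Y^3dt$.
\end{proposition}
{\it Proof:} Fix one foliation locally, and view $\dot x=\pm\sqrt{f-c}$ and $\dot y=\pm\sqrt{h+c}$ as functions of the point. The forms
$$
dS=\dot x\,dx+\dot y\,dy,\qquad d\xi=\frac{dx}{\dot x}-\frac{dy}{\dot y}
$$
are closed, the second being the abelian relation. One checks that $g=dS^2+Y^2d\xi^2$. Hence $Y$ solves the Jacobi equation along the leaves $\xi=const$. The unit vectors with $Y\ne 0$ are dense, so the equation holds on all geodesics.

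Next, $N=\rho^{-1}(-\dot y\,\partial_x+\dot x\,\partial_y)$. Therefore
$$
N(K)Y^3dt=(\dot xK_y-\dot yK_x)\,\dot x^3\dot y^3d\tau=\dot x^4\dot y^2K_y\,dy-\dot x^2\dot y^4K_x\,dx .
$$
Only even powers of $\dot x$ and $\dot y$ remain, so we get $\Omega_c$ for both foliations. The invariance is clear. Finally,
$$
d\Omega_c=(f-c)(h+c)\,(\rho K_{xy}+2h'K_x+2f'K_y)\,dx\wedge dy=0
$$
by (\ref{pde}).
\hfill $\Box$

\section{Maximum principle for the curvature}\label{seccurv}

In this section we assume that the restriction of $K$ to the core has no critical points except the four vertices lying on it. This holds under the hypothesis of either main theorem. Indeed, the core is fixed by a reflection, so a critical point of the restriction is a critical point of $K$.

In the chart $w$, the core is the real axis and $K$ is even in ${\rm Im}\,w$. Therefore
$$
K=K(0,0)+\alpha(x^2-y^2)+O\big((x^2+y^2)^2\big),\qquad \alpha\ne0 .
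$$
Interchanging $x$ and $y$ if necessary, we take $\alpha>0$. Then
\begin{equation}\label{data}
K_x(x,0)>0\ \ \mbox{for}\ 0<x<a,\qquad K_y(0,y)<0\ \ \mbox{for}\ 0<y<b .
\end{equation}

\begin{lemma}\label{mono}
We have $f'>0$ on $(0,a)$ and $f''(a)<0$. If $K>0$, then also
\begin{equation}\label{hmono}
h'>0\ \mbox{ on }(0,b),\qquad h''(b)<0 .
\end{equation}
\end{lemma}
{\it Proof:} By (\ref{K}) with $y=0$, at every zero of $f'$ in $(0,a]$ we have
\begin{equation}\label{crit}
f''=-2K(x,0)f^2-h''(0).
\end{equation}
Let $x_1$ be the first such zero. Suppose it is multiple. Then $f'\sim C(x_1-x)^k$ with $C>0$ and $k\ge2$. Just to the left of $x_1$, the term $-f'''/2$ in (\ref{Kx}) is negative and dominates the rest. This contradicts (\ref{data}). So $f''(x_1)<0$.

Suppose that $x_1<a$, and let $x_2\le a$ be the next zero of $f'$. Then $f(x_2)<f(x_1)$ and $f''(x_2)\ge0$. By (\ref{crit}), $2K(x_2,0)f(x_2)^2\le-h''(0)<0$. Since $K(x_1,0)<K(x_2,0)<0$, we get $2K(x_1,0)f(x_1)^2<-h''(0)$. Now (\ref{crit}) gives $f''(x_1)>0$, a contradiction. Thus $x_1=a$.

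If $K>0$, the analogue of (\ref{crit}) for $h$ shows that every zero of $h'$ in $(0,b]$ is a non-degenerate maximum of $h$. Hence $b$ is the only one.
\hfill $\Box$\\

When $K$ changes sign, we do not assume that $h$ is monotone on $[0,b]$. Define
$$
p=\frac{K_x}{f'},\qquad q=-\frac{K_y}{h'} .
$$
The function $p$ is analytic on $\Pi$, because the zeros $0$ and $a$ of $f'$ are simple and $K_x$ vanishes there. Likewise, $q$ is analytic near the side $y=0$, and on all of $\Pi$ if (\ref{hmono}) holds. Equation (\ref{pde}) gives
\begin{equation}\label{system}
(\rho^2p)_y=-2\rho K_y,\qquad (\rho^2K_y)_x=-2\rho f'h'p,\qquad (\rho^2q)_x=2\rho K_x .
\end{equation}

\begin{proposition}\label{max}
Suppose that (\ref{hmono}) holds, or that $K$ has exactly six critical points. Then
$$
K_x>0\ \mbox{ on }(0,a)\times[0,b],\qquad K_y<0\ \mbox{ on }[0,a]\times(0,b).
$$
Moreover, $p>0$ on $\Pi\setminus\{(a,0)\}$. If (\ref{hmono}) holds, then $q>0$ on $\Pi\setminus\{(0,b)\}$.
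\end{proposition}
{\it Proof:} Since $\alpha>0$, both $p$ and $q$ are positive at the origin. By (\ref{data}), $p>0$ on $[0,a)\times\{0\}$. Integrating the third equation of (\ref{system}) along $y=0$, we find that $q>0$ on the whole side $[0,a]\times\{0\}$. Hence $K_y<0$ on $[0,a]\times(0,\eta)$ for some $\eta>0$. Take the largest such $\eta\le b$. By the first equation of (\ref{system}), $p>0$ on $[0,a]\times(0,\eta]$.

Suppose that $\eta<b$. By the second equation of (\ref{system}), the function $x\mapsto(\rho^2K_y)(x,\eta)$ is monotone on $[0,a]$. It is negative at $x=0$ by (\ref{data}). We claim that it is also negative at $x=a$.

Under (\ref{hmono}) the function is decreasing, which proves the claim. In the other case, the point $(a,\eta)$ is not a vertex, so it is not critical for $K$. As $K_x(a,\eta)=0$ by symmetry and $K_y(a,\eta)\le0$ by continuity, the claim follows again.

Thus $K_y<0$ on $[0,a]\times\{\eta\}$, contrary to the choice of $\eta$. So $\eta=b$, which proves the assertions on $K_x$, $K_y$ and $p$. Under (\ref{hmono}), $q>0$ on $\{0\}\times[0,b)$, and $\rho^2q$ is strictly increasing in $x$. This gives the last assertion.
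\hfill $\Box$

\section{Conjugate loci}\label{secconj}

Here and in the next section we work under the hypotheses of Proposition \ref{max}. By Lemma \ref{mono}, they are satisfied in both main theorems.

Fix a non-umbilic point $m=(x_0,y_0)$. Applying a symmetry, we may assume that $m\in\Pi$. Let $\gamma_\theta$ be the geodesic leaving $m$ at the angle $\theta$. Then $\partial_\theta\gamma_\theta=JN$, where
$$
J_{tt}+KJ=0,\qquad J(0)=0,\qquad J_t(0)=1 .
$$
Let $r(\theta)$ be the first positive zero of $J$, if there is one. The function $r$ is analytic on an open set of directions. The conjugate locus is the curve $\Gamma(\theta)=\gamma_\theta(r(\theta))$, and
\begin{equation}\label{envelope}
\Gamma'=r'\,T .
\end{equation}

Suppose that $\sin2\theta\ne0$ and that $r=r(\theta)$ exists. Then $Y(0)\ne0$. By Sturm's separation theorem, $Y$ has exactly one zero $t_1$ in $[0,r]$, and this zero is simple and interior. Hence
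$$
\beta(t)=-\frac1{Y(t)^4}\int_{t_1}^tN(K)Y^3dt
$$
is smooth on $[0,r]$.

\begin{lemma}\label{derivative}
In this situation,
\begin{equation}\label{rprime}
r'(\theta)=-\frac{3\rho(m)\sin2\theta}{2J_t(r)^2}\int_0^r\beta J^2dt .
\end{equation}
\end{lemma}
{\it Proof:} The first step is standard (compare \cite{W-17}). The function $Z=\partial_\theta J$ satisfies $Z_{tt}+KZ=-N(K)J^2$ with zero initial data. Hence $(JZ_t-J_tZ)_t=-N(K)J^3$. Differentiating $J(r)=0$ in $\theta$ gives $Z(r)=-J_t(r)r'$. So
$$
J_t(r)^2\,r'=-\int_0^rN(K)J^3dt .
$$
By the definition of $\beta$, we have $N(K)=-\beta_tY-4\beta Y_t$. The Wronskian $YJ_t-Y_tJ$ is constant and equals $Y(0)=\frac12\rho(m)\sin2\theta$. Therefore
$$
N(K)J^3=-(\beta YJ^3)_t+3Y(0)\,\beta J^2 .
$$
The first term integrates to zero, since $J(0)=J(r)=0$.
\hfill $\Box$\\

Because $\Omega_c$ is closed, $\beta$ can be computed along a coordinate line instead of along the geodesic. Let $(x,y)$ be the coordinates of $\gamma_\theta(t)$, $t\neq t_1$, and let $(\hat x,\hat y)$ be the symmetric point in $\Pi$.

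\begin{lemma}\label{beta}
If $c\ge0$ and $x_c\in[0,a)$ is defined by $f(x_c)=c$, then
\begin{equation}\label{betax}
\beta=\frac1{(f(\hat x)-c)^2}\int_{x_c}^{\hat x}(f(s)-c)\,K_x(s,\hat y)\,ds .
\end{equation}
If $c<0$ and $y_1$ is the value of $y$ at $t=t_1$, then
\begin{equation}\label{betay}
\beta=-\frac1{(h(y)+c)^2}\int_{y_1}^{y}(h(s)+c)\,K_y(x,s)\,ds .
\end{equation}
\end{lemma}
{\it Proof:} Let $c\ge0$. On each of the intervals $[0,t_1]$ and $[t_1,r]$, up to a symmetry, the geodesic lifts to the strip $x_c\le x\le 2a-x_c$. The form $\Omega_c$ is closed and vanishes on the line $x=x_c$. So it has the primitive
$$
\Psi=-(h(y)+c)^2\int_{x_c}^x(f(s)-c)K_x(s,y)\,ds .
$$
The integrand is odd with respect to $s=a$. Hence $\Psi(x,y)=\Psi(\hat x,\hat y)$, and $\Psi$ vanishes at all points of the strip where $(f-c)(h+c)=0$. Since $Y^2=(f-c)(h+c)$, it vanishes at $t=t_1$. This includes the case $c=0$, when the geodesic passes through an umbilic. By Proposition \ref{form}, $\beta=-\Psi/Y^4$, which is (\ref{betax}).

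If $c<0$, then $\dot x$ never vanishes, so $h(y_1)+c=0$. The form $\Omega_c$ vanishes on the line $y=y_1$. The primitive $(f-c)^2\int_{y_1}^y(h+c)K_y\,ds$ gives (\ref{betay}).
\hfill $\Box$

\begin{proposition}\label{sign}
Suppose that $\sin2\theta\ne0$ and that $r(\theta)$ exists. Then $r'(\theta)\ne0$. If moreover $\sin\theta<0$, then $r'(\theta)\sin2\theta<0$.
\end{proposition}
{\it Proof:} By (\ref{rprime}), it suffices to show that $\beta$ has a constant strict sign for $t\ne t_1$, and that it is positive when $\sin\theta<0$. For $c\ge0$, we have $\beta>0$ by (\ref{betax}) and Proposition \ref{max}.

Let $c<0$, and let $(y_-,y_+)$ be the component of the set $h+c>0$ containing $y_0$. Then $0<y_-<y_0\le b$. Each end of this interval is a turning point or an equilibrium of (\ref{motion}). So $y$ stays in $[y_-,y_+]$, and $y_1$ is one of the ends. There are two cases.

If $y_+>b$, then $y_+=2b-y_-$. The integrand in (\ref{betay}) is negative on $(y_-,b)$ and odd with respect to $s=b$. Hence $\beta>0$ for either value of $y_1$.

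If $y_+\le b$, the integrand is negative on $(y_-,y_+)$. Then $\beta>0$ if $y_1=y_-$, and $\beta<0$ if $y_1=y_+$. When $\sin\theta<0$, the coordinate $y$ decreases until the time $t_1$, so $y_1=y_-$.
\hfill $\Box$\\

\noindent {\bf Proof of Theorem \ref{conj}:} By Lemma \ref{mono}, condition (\ref{hmono}) holds. Proposition \ref{max} and the inequality $\alpha\neq0$ show that the vertices are the only critical points of $K$. This is the first claim.

Since $K>0$, the function $r$ is defined for all $\theta$. For $c\ge0$, substitute $K_x=f'p$ into (\ref{betax}). As $\int_{x_c}^{\hat x}(f-c)f'ds=\frac12(f(\hat x)-c)^2$, we see that $2\beta$ is a weighted mean of $p(s,\hat y)$ over $x_c\le s\le\hat x$. For $c<0$, condition (\ref{hmono}) gives $y_+=2b-y_-$. So the integral in (\ref{betay}) may be taken from $y_-$ to $\hat y$, and $2\beta$ is a weighted mean of $q(\hat x,s)$ over $y_-\le s\le \hat y$.

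For $(x,y)\in\Pi$ put
$$
\mu(x,y)=\frac12\min\Big\{\min_{0\le s\le x}p(s,y),\ \min_{0\le s\le y}q(x,s)\Big\},
$$
and extend $\mu$ to $M$ by the symmetries. This function is continuous. By Proposition \ref{max}, it is positive outside the vertices. We have just shown that $\beta(t)\ge\mu(\gamma_\theta(t))$. Thus, for $\sin 2\theta\ne0$,
\begin{equation}\label{bound}
-\frac{r'(\theta)}{\sin2\theta}\ \ge\ \frac{3\rho(m)}{2J_t(r)^2}\int_0^r\mu J^2dt .
\end{equation}
The right hand side is continuous and positive on the whole circle of directions. So it has a positive lower bound. It follows that $r'$ vanishes exactly at the four directions $\theta\in\frac\pi2\mathbb Z$, and that these zeros are simple.

By (\ref{envelope}), these are the only singular points of $\Gamma$. Along $\Gamma$ we have $\nabla_\theta T=J_t(r)N$. Hence, at a zero of $r'$,
$$
\nabla_\theta\Gamma'=r''T,\qquad \nabla_\theta^2\Gamma'=r'''T+2r''J_t(r)N .
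$$
These vectors are independent, so the singular point is a semicubical cusp.
\hfill $\Box$

\section{Cut loci}\label{seccut}

We use three standard facts about a compact Riemannian manifold. A cut point is conjugate or is the end of two minimizing geodesics. The cut point depends continuously on the initial unit vector. The complement of a cut locus is connected. The next two lemmas follow the classical arguments with envelopes and geodesic digons (see \cite{P,M,ST-07}).

\begin{lemma}\label{ends}
If $\gamma_{\theta_0}$ has a first conjugate point and is minimizing up to it, then $\cos\theta_0=0$.
\end{lemma}
{\it Proof:} Suppose that $\cos\theta_0\ne0$. We claim that there is a nearby $\theta$ with $r(\theta)<r(\theta_0)$ such that $r$ is monotone between $\theta$ and $\theta_0$. This follows from Proposition \ref{sign}. If $\sin\theta_0\ne0$, then $r'(\theta_0)\ne0$. If $\theta_0=0$, then $r'>0$ just to the left of $\theta_0$. If $\theta_0=\pi$, then $r'<0$ just to the right of $\theta_0$.

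Follow $\gamma_\theta$ up to $\Gamma(\theta)$, and then follow $\Gamma$ up to $\Gamma(\theta_0)$. By (\ref{envelope}), this curve has length $r(\theta_0)$. So it is minimizing, and hence is a geodesic. Thus $\gamma_\theta$ minimizes beyond its conjugate point, which is impossible.
\hfill $\Box$\\

Denote by $E$ the closed geodesic $x=a$. The reflection $x\mapsto 2a-x$ interchanges the two open hemispheres bounded by $E$.

\begin{lemma}\label{equator}
The cut locus of a point $m\in E$ lies in $E$.
\end{lemma}
{\it Proof:} Let $H$ be one of the hemispheres. A minimizing geodesic from $m$ to a point of $H$ is not tangent to $E$. It does not meet $E$ again, for otherwise reflecting its initial arc would give a minimizing curve with a corner. By Lemma \ref{ends}, its end is not conjugate to $m$.

Suppose that $H$ contains a cut point $n$. Then two minimizing geodesics join $m$ to $n$. They bound a closed disc $\Delta\subset H\cup\{m\}$, whose angle at $m$ is an interval $[\theta_1,\theta_2]$ of directions pointing into $H$. Any other minimizing geodesic from $m$ can meet $\partial\Delta\setminus\{m\}$ only at $n$, and then it ends there.

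Consequently, the geodesic bisecting the angle has its cut point in $\Delta\setminus\{m\}$. A second minimizing geodesic to that point can be chosen with direction in $[\theta_1,\theta_2]$. This gives a new pair of geodesics with a common cut point and with at most half the angle.

Repeating the construction, we obtain nested intervals shrinking to a direction $\theta_*$. The cut point of $\gamma_{\theta_*}$ lies in $\Delta\setminus\{m\}\subset H$. The exponential map is not injective in any neighborhood of the corresponding vector. So this cut point is conjugate, a contradiction.
\hfill $\Box$\\

To pass from $E$ to other points, we shift the motion in $x$ against the motion in $y$. The resulting inequality for the distance $d$ is a relative of Ivory's lemma for Liouville nets (see \cite{GIT}).

\begin{lemma}\label{shift}
For $0<x_0\le a$ and all $y_0,y_1$,
$$
d\big((x_0,y_0),(2a-x_0,y_1)\big)\ \ge\ d\big((a,y_0),(a,y_1)\big).
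$$
\end{lemma}
{\it Proof:} The left hand side is the infimum of the lengths of regular curves that join the two points and avoid the umbilics. Lift such a curve to the plane, starting at $(x_0,y_0)$. Parameterize it by $\tau\in[0,\sigma]$ so that $\dot x^2+\dot y^2=\rho$. Then equality holds in (\ref{action}). For some $\varepsilon=\pm1$ and $k\in\mathbb Z$, the end point satisfies
$$
x(\sigma)=\psi(x_0),\qquad y(\sigma)\equiv\varepsilon y_1\pmod{4b},\qquad\mbox{where}\quad \psi(x)=\varepsilon(2a-x)+4ka .
$$
Extend $x(\tau)$ continuously to $[0,2\sigma]$ by $x(\tau+\sigma)=\psi(x(\tau))$. Since $f\circ\psi=f$, the function $\dot x^2+f(x)$ is $\sigma$-periodic.

We have $0<x(0)\le a$ and $|x(\sigma)|\ge a$. So $x(\tau_0)=a+2ja$ for some $\tau_0\in[0,\sigma]$ and $j\in\mathbb Z$. Put
$$
\tilde x(\tau)=x(\tau+\tau_0)-2ja,\qquad 0\le\tau\le\sigma .
$$
Then $\tilde x(0)=a$ and $\tilde x(\sigma)=\psi(a+2ja)-2ja\equiv\varepsilon a\pmod{4a}$. Hence the curve $(\tilde x(\tau),y(\tau))$ joins $(a,y_0)$ to $(a,y_1)$ on $M$. The right hand side of (\ref{action}) is the same for both curves. So the new curve is not longer than the old one.
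\hfill $\Box$\\

\noindent {\bf Proof of Theorem \ref{cut}:} Let $m=(x_0,y_0)\in\Pi$, and assume first that $x_0>0$. Consider a geodesic from $m$ with $c\ne0$ and $c<f(x_0)$. This excludes only finitely many directions. As in \cite{IK-04}, we pair it with the geodesic in the mirror direction. Put
$$
\sigma=\int\frac{dx}{\sqrt{f-c}},
$$
where the integral is taken over the part of $[0,2a]$ on which $f>c$. By Lemma \ref{mono}, $\sigma$ is finite. The solutions $x(\tau)$ of (\ref{motion}) starting in $(0,2a)$ satisfy
$$
x(\tau+\sigma)=2a-x(\tau)\ \ \mbox{if}\ c>0,\qquad x(\tau+\sigma)=x(\tau)\pm2a\ \ \mbox{if}\ c<0 .
$$
The integral $\int_0^\sigma(\dot x^2+f)\,d\tau$ has the same value for all of them.

Keep the motion $y(\tau)$ of our geodesic, and combine it with three motions in $x$ for $0\le\tau\le\sigma$. Two of them start at $x_0$, with opposite velocities, and the third starts at $a$. We obtain three geodesic segments, which have the same length $\ell$ by the equality case of (\ref{action}). Put $y_1=y(\sigma)$ if $c>0$, and $y_1=-y(\sigma)$ if $c<0$. The first two segments join $m$ to the point $n=(2a-x_0,y_1)$ of $M$. The third joins $(a,y_0)$ to $(a,y_1)$ and does not meet $E$ in between.

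By Lemma \ref{equator}, the third segment is minimizing. By Lemma \ref{shift}, $d(m,n)\ge\ell$. So the first two segments are minimizing as well. They are distinct, hence $n$ is the cut point on each of them.

By continuity, the whole cut locus of $m$ lies on the line $x=2a-x_0$. Letting $x_0\to0$, we get the same conclusion for $x_0=0$. This line passes through the antipode of $m$. It is a simple closed curve if $x_0>0$, and an arc of the core if $x_0=0$.

The cut locus is compact and connected, and it does not separate $M$. Therefore it is an arc or a point. If it is a point, then $r$ is defined for all directions and is constant. For non-umbilic $m$ this contradicts Proposition \ref{sign}.

Finally, let $m$ be the umbilic $(0,0)$. A geodesic from $m$ transverse to the core has $c=0$. Up to a symmetry, it satisfies $\dot x=\sqrt f$, $\dot y=\sqrt h$. So it crosses the open rectangle $(0,2a)\times(0,2b)$ and arrives at the antipode $(2a,2b)$. This is its first point on the line $x=2a$, so it is minimizing up to there. As this holds for all such geodesics, the antipode is their common cut point. By continuity it is the whole cut locus.
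\hfill $\Box$

\section{Examples}\label{secex}

\subsection{Metrics given by one function}

Let $\Theta(z)$ be analytic on $[z_-,z_+]$, where $z_-<0<z_+$. Suppose that its only zeros are $z_-$, $0$ and $z_+$, that they are simple, and that $\Theta'(0)>0$. The non-constant solutions of
$$
f'^2=\Theta(f),\qquad h'^2=-\Theta(-h),\qquad f(0)=h(0)=0
$$
define a Liouville sphere. Both functions increase up to a non-degenerate maximum at the half-period. In the variables $u=f$ and $v=-h$,
$$
g=(u-v)\left(\frac{du^2}{\Theta(u)}-\frac{dv^2}{\Theta(v)}\right),\qquad
K=-\frac{\Theta'(u)+\Theta'(v)}{4(u-v)^2}+\frac{\Theta(u)-\Theta(v)}{2(u-v)^3}.
$$
On the core one of the variables vanishes. Calling the other one $z$, we get
$$
K=-\frac14\varphi'(z),\qquad \varphi(z)=\frac{\Theta(z)-\Theta'(0)z}{z^2}.
$$
By Proposition \ref{max}, $K$ has exactly six critical points if and only if $\varphi''$ has no zeros in $(z_-,z_+)$. So the hypothesis amounts to a convexity condition on one arbitrary function.

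For instance, take $\Theta=4z(1-z^2)(1+\kappa z)$ with $0<\kappa<1$. Then $K=1+2\kappa(u+v)$, where $0\le u\le1$ and $-1\le v\le0$. Theorem \ref{cut} applies for all these $\kappa$, and Theorem \ref{conj} applies for $\kappa<1/2$. For $\kappa>1/2$ the curvature changes sign.

\subsection{The hypothesis is not necessary}

For $0\le\delta\le1$ take
$$
\Theta=4z(1-z^2)\chi_\delta(z),\qquad \chi_\delta(z)=1+\frac{z^3+(1-\delta)z}{10}.
$$
Then
$$
K=1+\frac15(u+v)(2u^2+uv+2v^2-\delta)>0 .
$$
On the core, $K=1+(2z^3-\delta z)/5$. So for $\delta>0$ the curvature has additional critical points at $z=\pm\sqrt{\delta/6}$. We show that the two loci are nevertheless as described in Theorems \ref{cut} and \ref{conj} when $\delta$ is small.

Formula (\ref{rprime}) and the expressions for $\beta$ as a weighted mean use only the monotonicity of $f$ and $h$. Here
$$
p=K_u=\frac{3u^2+3(u+v)^2-\delta}5\ge\frac{u^2+v^2-\delta}5,
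$$
and $q=K_v$ satisfies the same lower bound. For $c\ge0$ we obtain
$$
\beta=\int_0^1s\,K_u\big(c+s(u-c),v\big)\,ds\ \ge\ \frac15\int_0^1s\,(s^2u^2+v^2-\delta)\,ds\ \ge\ \frac{u^2+v^2-2\delta}{20}.
$$
The case $c<0$ is symmetric. So (\ref{bound}) holds with $\mu=(u^2+v^2-2\delta)/20$.

Let $g_*$ and $I_*$ be the round metric and its integral given by $\Theta=4z(1-z^2)$. The analytic field of operators $L=(u+v)\,{\rm Id}-g_*^{-1}I_*$ has the eigenvalues $u$ and $v$ in the coordinate directions. Our metrics are $g_*(\chi_\delta(L)^{-1}\,\cdot\,,\cdot)$. Thus they form a smooth family on one sphere, and $u^2+v^2={\rm tr}\,L^2$ is a fixed function on it.

For $\delta=0$, the integral $\int_0^r\mu J^2dt$ is positive on the whole unit tangent bundle. By compactness, it stays positive for small $\delta>0$. This gives the four cusps, and also the conclusion of Proposition \ref{sign}. Section \ref{seccut} uses only that conclusion and the properties of $f$ in Lemma \ref{mono}. So the description of the cut loci holds too.

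\section{Concluding remarks}

\subsection{Curvature of variable sign}
If $K$ changes sign, some geodesics may have no conjugate points. Proposition \ref{sign} still applies to the others. Thus, whenever $K$ has six critical points, the conjugate locus of a non-umbilic point has at most four singular points. They can occur only on the geodesics tangent to the coordinate lines at that point.

\subsection{Smooth metrics}
A smooth Liouville sphere need not admit the reflections $x\mapsto2a-x$ and $y\mapsto2b-y$. Proposition \ref{form} and Lemma \ref{derivative} remain true for it. However, the primitives of $\Omega_c$ that vanish on the two boundary lines of the web may differ, and the cusps can then leave the coordinate directions. We make no claim about the number of cusps in that case.

\begin{thebibliography}{99}

\bibitem{A-21} S.I. Agafonov, Quadratic integrals of geodesic flow, webs, and integrable billiards, J. Geom. Phys. 161 (2021), 104041.

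\bibitem{A-24} S.I. Agafonov, Integrable geodesic flow in 3D and webs of maximal rank, arXiv preprint, March 2024.

\bibitem{BMF} A.V. Bolsinov, V.S. Matveev, A.T. Fomenko, Two-dimensional Riemannian metrics with integrable geodesic flows. Local and global geometry, Sb. Math. 189 (1998), 1441--1466.

\bibitem{BCST} B. Bonnard, J.-B. Caillau, R. Sinclair, M. Tanaka, Conjugate and cut loci of a two-sphere of revolution with application to optimal control, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1081--1098.

\bibitem{BST} G. Bor, M. Spivakovsky, S. Tabachnikov, Cusps of caustics by reflection in ellipses, J. London Math. Soc. 110 (2024), e70033.

\bibitem{BT} G. Bor, S. Tabachnikov, On cusps of caustics by reflection: billiard variations on the four vertex theorem and on Jacobi's last geometric statement, Amer. Math. Monthly 130 (2023), 454--467.

\bibitem{E} D. Elerath, An improved Toponogov comparison theorem for non-negatively curved manifolds, J. Differential Geom. 15 (1980), 187--216.

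\bibitem{GS} H. Gluck, D. Singer, Scattering of geodesic fields, I, Ann. of Math. 108 (1978), 347--372.

\bibitem{GIT} A. Glutsyuk, I. Izmestiev, S. Tabachnikov, Four equivalent properties of integrable billiards, Israel J. Math. 241 (2021), 693--719.

\bibitem{IK-04} J. Itoh, K. Kiyohara, The cut loci and the conjugate loci on ellipsoids, Manuscripta Math. 114 (2004), 247--264.

\bibitem{IK-11} J. Itoh, K. Kiyohara, Cut loci and conjugate loci on Liouville surfaces, Manuscripta Math. 136 (2011), 115--141.

\bibitem{IK-21} J. Itoh, K. Kiyohara, The structure of the conjugate locus of a general point on ellipsoids and certain Liouville manifolds, Arnold Math. J. 7 (2021), 31--90.

\bibitem{J} C.G.J. Jacobi, Vorlesungen \"uber Dynamik, Reimer, Berlin, 1884.

\bibitem{Ki} K. Kiyohara, Compact Liouville surfaces, J. Math. Soc. Japan 43 (1991), 555--591.

\bibitem{Ko} V.N. Kolokoltsov, Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities, Math. USSR Izv. 21 (1983), 291--306.

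\bibitem{M} S.B. Myers, Connections between differential geometry and topology, I. Simply connected surfaces, Duke Math. J. 1 (1935), 376--391.

\bibitem{P} H. Poincar\'e, Sur les lignes g\'eod\'esiques des surfaces convexes, Trans. Amer. Math. Soc. 6 (1905), 237--274.

\bibitem{ST-06} R. Sinclair, M. Tanaka, Jacobi's last geometric statement extends to a wider class of Liouville surfaces, Math. Comp. 75 (2006), 1779--1808.

\bibitem{ST-07} R. Sinclair, M. Tanaka, The cut locus of a two-sphere of revolution and Toponogov's comparison theorem, Tohoku Math. J. 59 (2007), 379--399.

\bibitem{U} A. Uskova, On the first caustic of elliptical billiards, arXiv:2606.04132.

\bibitem{W-17} T. Waters, Bifurcations of the conjugate locus, J. Geom. Phys. 119 (2017), 1--8.

\bibitem{W-19} T. Waters, The conjugate locus on convex surfaces, Geom. Dedicata 200 (2019), 241--254.

\end{thebibliography}

\end{document}
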